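\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\sX}{\mathscr X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\Pbar}{\overline{\mathbf P}}
\newcommand{\kb}{\overline k}
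\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\End}{End}

\title{Sharp Weyl Sum Estimates for Tannakian Monodromy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a quantitative equidistribution theorem for the Frobenius classes of a pure perverse sheaf on a connected commutative algebraic group over a finite field. The Weyl sum of a geometrically non-trivial irreducible representation $\rho$ of height $h$ is $O(h^\eps\dim\rho/\sqrt q)$. Here $\eps=0$ for unipotent groups, $\eps=1$ for affine groups and $\eps=2$ in general, and the exponents $1$ and $2$ cannot be lowered. We deduce a square-root error term for smooth class functions and a power saving for Lipschitz class functions. The main geometric result is a bound, linear in $\dim\rho$ and polynomial in $h$, for the complexity of the sheaf attached to $\rho$.
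\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected commutative algebraic group over a finite field $k$. Let $M$ be an arithmetically semisimple perverse sheaf on $G$, pure of weight zero and without negligible constituents. Extending Katz's theory for $\Gm$ \cite{Kat}, Forey, Fres\'an and Kowalski \cite{FFK} attach to $M$ reductive groups $\bG^{\rm geo}\trianglelefteq\bG^{\rm ari}\subseteq{\rm GL}(V_M)$. Zurbuchen \cite{Zur} proved that $M$ is unramified on the complement $\sX$ of a proper thin set of characters. Each $\chi\in\sX(k_n)$ therefore defines a conjugacy class $\Theta_\chi$ in a maximal compact subgroup $K$ of $\bG^{\rm ari}$. He deduced that these classes equidistribute as $q=|k_n|\to\infty$ if $\bG^{\rm geo}=\bG^{\rm ari}$. In other words, the Weyl sum
\[
W_n(\rho):=\frac1{|\sX(k_n)|}\sum_{\chi\in\sX(k_n)}\Tr\rho(\Theta_\chi)
\]
tends to zero for each fixed non-trivial irreducible representation $\rho$.

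A rate of equidistribution requires control of the dependence on $\rho$. The \emph{height} $h(\rho)$ is the least $h\ge1$ such that $\rho$ occurs in $(V_M\oplus V_M^\vee\oplus1)^{\otimes h}$. It is comparable to one plus the norm of the highest weight. Iterating the bilinear complexity estimates of \cite{SFFK} bounds the sheaf attached to $\rho$ exponentially in $h(\rho)$, which is useless beyond height of order $\log q$. By contrast, Deligne's theorem for a lisse sheaf holds with the bound $O(\dim\rho/\sqrt q)$, see \cite[Thm.~9.2.6]{KS}. We prove the analogous bound for every $G$. Put
\[
\eps=\eps(G):=\begin{cases}0&\text{if $G$ is unipotent,}\\1&\text{if $G$ is affine and not unipotent,}\\2&\text{if $G$ is not affine.}\end{cases}
\]

\begin{thmA}
There is a constant $C=C(G,M,\sX)$ such that
\[
|W_n(\rho)|\le C\,\frac{h(\rho)^{\eps}\dim\rho}{\sqrt q}
\]
for all $n$ with $\sX(k_n)\ne\emptyset$ and all irreducible representations $\rho$ of $\bG^{\rm ari}$ which are non-trivial on $\bG^{\rm geo}$.
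\end{thmA}

After a finite extension of $k$, the exponent $1$ is attained on every group containing $\Gm$, and the exponent $2$ on every group containing an elliptic curve (Section \ref{SEC_opt}).

\subsection{Statements} We state the resulting equidistribution theorem and the geometric theorem behind it.

\subsubsection{Equidistribution} The following theorem needs neither the hypothesis $\bG^{\rm geo}=\bG^{\rm ari}$ nor an average over $n$. For an integer $s\ge1$, let $\|f\|_{(s)}$ be the usual norm on the functions on $K$ whose derivatives of order $s-1$ are Lipschitz.

\begin{thmB}
The classes $\Theta_\chi$ with $\chi\in\sX(k_n)$ lie in a single coset $K_n$ of $K\cap\bG^{\rm geo}$. Put $D:=\dim K+2\eps$. Every class function $f$ on $K$ satisfies
\[
\bigg|\frac1{|\sX(k_n)|}\sum_{\chi\in\sX(k_n)}f(\Theta_\chi)-\int_{K_n}f\bigg|\ll\|f\|_{(s)}\cdot
\begin{cases}q^{-1/2}&\text{if }2s>D,\\ q^{-1/2}\log q&\text{if }2s=D,\\ q^{-s/D}&\text{if }2s<D.\end{cases}
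\]
The integral is taken for the invariant probability measure, and the implied constant is independent of $n$ and $f$.
\end{thmB}
The case $s=1$ is a power saving in the Wasserstein distance.

\subsubsection{Growth of complexity} We write $\dim N$ for the Tannakian dimension of a perverse sheaf and $c(N)$ for its complexity in the sense of \cite{SFFK}.

\begin{thmC}
Let $S=A\times\Gm^t$, where $A$ is an abelian variety of dimension $g$ over $k$, and let $M$ be a perverse sheaf on $S$. Let $N$ be a non-negligible simple constituent of the $h$-th convolution power of $M_{\kb}$, where $h\geq 1$. Then
\[
c(N)\ll_M h^{2g+t}\dim N,\qquad \dim\cH^{-i}(N)_x\ll_M h^{\eps(S)i}\dim N
\]
for all $i\ge0$ and all $x\in S(\kb)$.
\end{thmC}

\subsubsection{Earlier work} For unipotent $G$, Theorem A is Deligne's theorem applied to the Fourier transform. For $\Gm$, Katz \cite[Ch.~28]{Kat} bounds $W_n(\rho)$ by means of a generic rank, which he estimates by that of a full convolution power. Kowalski and Untrau \cite{KU} derive Wasserstein estimates in the settings of Deligne and Katz. Bah and Shuddhodan \cite{BS} prove $W_n(\rho)=O_\rho(q^{-1/2})$ on $\Gm^d$, uniformly over sheaves of bounded complexity in varying characteristic. Their uniformity is in $M$, whereas ours is in $\rho$. Our constants depend on $M$, and we do not prove that they depend only on its complexity. We rely on the vanishing theorem, the classification theorem and the fiber functors of \cite{Zur}.

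\subsection{The method} We outline the proof of Theorem C. There are two difficulties. Euler characteristics do not bound a convolution product, because negligible sheaves occur in several perverse degrees. Moreover, a bound for a large object does not prevent one small summand from carrying all of its complexity.

We remove the first difficulty by writing $M$ as a quotient of a \emph{flat} sheaf $F$, that is, one for which convolution is exact. The Schur functors of $F$ are then bounded by Euler characteristics. Modulo $\ell$, certain Adams operations are direct images by multiplication maps of $S$. This leads to a recursion with the correct exponent.

For the second difficulty we convolve $N$ with a truncated symmetric algebra on several copies of $F$, which plays the role of a F{\o}lner set. The result is a quotient of $\dim N$ copies of a slightly larger truncation. We choose $F$ so that convolution with it cannot lower the ratio of complexity to dimension, and this recovers a bound for $N$.

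To pass to general groups, we apply Theorem C to the generic fiber of the Fourier transform in the unipotent direction. We then count the fibers at which the Tannakian group acquires new invariants.

\medskip
\begin{center}\textbf{Notations and Conventions}\end{center}
\begin{itemize}
\item The field $k$ has characteristic $p$, its extension of degree $n$ is $k_n$, and $q=|k_n|$. We fix a prime $\ell\ne p$ and an isomorphism $\Ql\cong\mathbb C$. Groups are smooth and written additively. For $\chi\in\widehat G(k_n)$ we put $\widehat t_X(\chi)=\sum_{x\in G(k_n)}\chi(x)t_X(x)$.
\item We fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\kb$. Complexes over $\Omega$ are assumed to be \emph{quasi-arithmetic}: each simple perverse constituent spreads out to a scheme of finite type over $\mathbb F_p$. This class is stable under the six operations and under subquotients. A point or a linear subspace is \emph{generic} if it is generic over an algebraically closed field of definition of the data at hand.
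\item In Sections 2--5 we work on $S=A\times\Gm^t$ over $\Omega$, with $A$ defined over $\kb$. We put $g=\dim A$, $d=g+t$, $b=2g+t$ and $\eps=\eps(S)$. The letter $m$ denotes a power of $\ell$, so $[m]\colon S\to S$ is \'etale of degree $m^b$.
\item We write $*$ for convolution with compact supports, $\eu$ for the Euler characteristic with compact supports, and $\rk$ for the generic rank.
\item We write $X\equiv X'$ if two classes have the same reduction in the Grothendieck group of constructible $\overline{\mathbb F}_\ell$-sheaves. This relation is compatible with $\otimes$, $f^*$ and $f_!$, hence with $*$ and $\eu$ (compare \cite{Ill}). We have $\cL_\chi\equiv\Ql$ if $\chi$ has $\ell$-power order. In particular $[m]_*[m]^*X\equiv m^bX$.
\end{itemize}

\section{Preliminaries}
\subsection{Vanishing theorems} We only use characters of finite order. A \emph{tac} is a set $Z=\chi_0\cdot\pi^*\widehat{S'}$, where $\pi\colon S\to S'$ is the quotient by a semiabelian subvariety. Let $d_Z$ be the dimension of $\ker\pi$ and $a_Z$ the dimension of its abelian part. A \emph{thin} set is a finite union of tacs. A statement holds for \emph{generic} $\chi\in Z$ if it holds outside finitely many tacs strictly contained in $Z$. Such characters exist, and for $Z=\widehat S$ they can be chosen of $\ell$-power order.

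The next theorem is the relative vanishing theorem and the relative classification theorem of \cite{Zur}, applied to a spreading out. It holds for every semiabelian variety defined over $\kb$.

\begin{theorem}[Zurbuchen]\label{THM_van}\leavevmode
\begin{enumerate}
\item Let $B$ be a variety and $\cK$ a perverse sheaf on $S\times B$. For generic $\chi\in\widehat S$, the map $\pr_{B!}\cK_\chi\to\pr_{B*}\cK_\chi$ is an isomorphism of perverse sheaves.
\item For every simple perverse sheaf $X$ on $S$ there is a tac $Z_X=\chi_0\cdot\pi^*\widehat{S'}$ such that $X_{\chi_0}=\pi^*X'[d_{Z_X}]$ with $X'$ perverse and $\eu(X')\neq0$.
\end{enumerate}
\end{theorem}

By the projection formula, $H^*_c(S,X_\chi)$ vanishes for $\chi\notin Z_X$. For generic $\chi\in Z_X$ it is non-zero in the degrees $-a_{Z_X}$ and $d_{Z_X}$.

A perverse sheaf $X$ satisfies $\dim X:=\eu(X)=\eu(X_\chi)\ge0$ for all $\chi$. It is \emph{negligible} if $\dim X=0$. Part (1) implies that the quotient $\Pbar$ of the category of perverse sheaves by the negligible ones is Tannakian under convolution, with dimension function $\dim$ \cite[\S5]{Kra}.

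\begin{lemma}\label{LEM_amp}
Let $\cK$ be a complex on $S$. For a tac $Z$, consider the condition
\begin{equation}\label{EQ_amp}
H^i_c(S,\cK_\chi)=0\quad\text{for generic $\chi\in Z$ and all $i\notin[-a_Z,d_Z]$.}
\end{equation}
\begin{enumerate}
\item If $\cK$ is perverse, then \eqref{EQ_amp} holds for all $Z$.
\item Let $\Delta$ be thin, possibly empty. If \eqref{EQ_amp} holds for all $Z\not\subseteq\Delta$, then $Z_X\subseteq\Delta$ for every simple constituent $X$ of $\pH^i(\cK)$ with $i\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\pi$ defining $Z$ is an affine map followed by a proper map with fibers of dimension $a_Z$. Hence $\pi_!$ has perverse amplitude $[-a_Z,d_Z]$, and (1) follows from Theorem \ref{THM_van} on $S'$.

For (2), order the constituents by perverse degree, and within one degree by a composition series with subobjects first. Suppose the claim fails in a positive degree. Let $X$ be the last constituent with $Z:=Z_X\not\subseteq\Delta$, and let $i>0$ be its degree. For generic $\chi\in Z$, the later constituents have no cohomology. The earlier ones contribute in degrees $\le i+d_Z$ by (1). Thus $H_c^{i+d_Z}(S,\cK_\chi)$ surjects onto $H^{d_Z}_c(S,X_\chi)\ne0$, a contradiction. In negative degrees, use the first such constituent and the degree $i-a_Z$.
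\end{proof}

\subsection{Fibers} Let $B$ be smooth and connected, and let $\cK$ be perverse on $S\times B$. For $x\in B(\Omega)$ the complex $\cK|_{S\times x}[-\dim B]$ lies in perverse degrees $\ge0$. We denote its zeroth perverse cohomology sheaf by $\cK_x$. At a generic point $\eta$ this complex is perverse.

\begin{lemma}\label{LEM_semi}
We have $\dim\cK_x\le\dim\cK_\eta$.
\end{lemma}
\begin{proof}
For generic $\chi$ the complex $P=\pr_{B!}\cK_\chi$ is perverse, and $\cH^{-\dim B}(P)_x=H^0_c(S,(\cK_x)_\chi)$. Since $P$ is perverse, $\cH^{-\dim B}(P)$ has no local sections supported on a proper closed subset. As $B$ is smooth, its stalks have dimension at most its generic rank, which is $\dim\cK_\eta$.
\end{proof}

\subsection{Sheaves with small Tannakian group} A \emph{hypergeometric sheaf} is a convolution of sheaves $i_*(\cL_\psi\otimes\cL_\chi)[1]$, where $i\colon\Gm\to\Gm^t$ is a closed immersion of groups, $\cL_\psi$ is a non-trivial Artin--Schreier sheaf and $\cL_\chi$ is a Kummer sheaf. It is defined over $\kb$. The following proposition combines theorems of Weissauer, Katz and Gabber--Loeser.

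\begin{proposition}\label{PROP_small}
Let $X$ be a non-negligible simple perverse sheaf on $S$.
\begin{enumerate}
\item If the Tannakian group of $X$ is finite, then $X=\delta_a$ for a torsion point $a$.
\item If $\dim X=1$, then $X\cong\delta_a*H$ in $\Pbar$ with $a\in S(\Omega)$ and $H$ hypergeometric.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $S=S_1\times S_2$, where $S_1$ is $A$ or, in case (1), one of the factors $\Gm$. Let $\pi$ be the projection to $S_1$. We claim that
\begin{equation}\label{EQ_fiber}
\pH^0(X|_{\pi^{-1}(a)})\ne0\quad\text{for some }a\in S_1(\Omega).
\end{equation}
Finiteness of the group means that $X$ is a summand of a semisimple sheaf $X'$ which contains every non-negligible constituent of $X'*X'$. Hence either hypothesis passes to the closed fibers of a small enough spreading out of $X$. These fibers may be taken pure, by Lafforgue's theorem. The condition on $a$ in \eqref{EQ_fiber} is constructible in families. So it suffices to prove the claim for a pure sheaf $X$ over a finite field, not necessarily simple.

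For generic $\chi\in\widehat S_2$, the sheaf $\pi_!X_\chi$ is perverse and pure by Theorem \ref{THM_van}. It has dimension $\dim X$, and in case (1) it has finite group. A non-negligible geometrically simple sheaf over a finite field is a skyscraper if it has finite group or dimension one on an abelian variety \cite{Wei}, or if it has finite group on $\Gm$ \cite[Ch.~8]{Kat}. Thus $\pi_!X_\chi$ has a geometric summand $\delta_a$, and $H^0_c(\pi^{-1}(a),X_\chi)\ne0$. If $\chi$ has $\ell$-power order, then $\pi_!X_\chi\equiv\pi_!X$, so $a$ lies in a finite set independent of $\chi$. Taking $\chi$ generic for the restrictions of $X$ to these finitely many fibers gives \eqref{EQ_fiber}.

The sheaf in \eqref{EQ_fiber} is a quotient of $X$, so a simple $X$ is supported on $\pi^{-1}(a)$. In case (1), $X$ is therefore a skyscraper, necessarily at a torsion point. In case (2), a translate of $X$ is supported on $\Gm^t$, and the assertion is \cite[Thm.~8.6.1]{GL}. The Kummer characters which occur have finite order, since they are uniquely determined and hence permuted by a power of Frobenius.
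\end{proof}

\section{Rescaled complexity}
In this section we measure a sheaf after pullback by $[m]$. Such pullbacks were used to study generic vanishing in \cite{BSS}. Implied constants in this section depend only on $S$ and the following embedding.

Fix a symmetric very ample line bundle $L_A$ on $A$. The bundle $L=L_A\boxtimes\mathcal O(1,\dots,1)$ embeds $\overline S=A\times(\PP^1)^t$ in a projective space $\PP$, which we take of dimension $>d$. The immersion $u\colon S\to\PP$ is affine. The complexity $c(X)$ is the largest sum of Betti numbers of $u_!X$ on a generic linear subspace of $\PP$.

Let $\cK$ be a complex on $\PP$, and let $i$ and $j$ be the inclusions of a generic hyperplane and of its complement. Smooth and generic base change give
\begin{equation}\label{EQ_gen}
i^!\cK=i^*\cK(-1)[-2],\qquad j_*j^*\cK=\cK\otimes j_*\Ql.
\end{equation}

\begin{definition}
Let $\Lambda_j\subseteq S$ be a generic translate of a generic linear section of codimension $j$. For a complex $X$ on $S$ we put
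\[
\gamma_j(X):=(-1)^j\eu(X|_{\Lambda_j}),\qquad\gamma(X):=\sum_{j=0}^d\gamma_j(X),\qquad\|X\|_m:=m^{-b}\gamma([m]^*X).
\]
\end{definition}
These numbers are additive, invariant under translation, and depend only on the class modulo $\equiv$. If $X$ is perverse, so is $X|_{\Lambda_j}[-j]$. Hence they are non-negative on perverse sheaves and can only decrease on passing to a subquotient. The term $j=0$ of $\|X\|_m$ is $\dim X$.

\begin{lemma}\label{LEM_gamma}
Let $X$ and $X'$ be perverse sheaves on $S$.
\begin{enumerate}
\item $\dim H^i_c(S,X)\ll\sum_{j\ge|i|}\gamma_j(X)$.
\item $c(X)\asymp\gamma(X)$. Both $\eu(X\otimes X')$ and $\gamma(X*X')$ are $O(\gamma(X)\gamma(X'))$.
\item In the situation of Lemma \ref{LEM_semi}, we have $\|\cK_x\|_m\le\|\cK_\eta\|_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta_j=\dim H^0_c(\Lambda_j,X[-j])$. Artin vanishing and \eqref{EQ_gen} give the weak Lefschetz inequality $\dim H^i_c(\Lambda_j,X[-j])\le\beta_{j+|i|}$. Thus $\beta_j\le\gamma_j(X)+2\sum_{j'>j}\beta_{j'}$, and descending induction gives (1). It also shows that a generic translate of $X$ has complexity $\asymp\gamma(X)$. By \cite[Thm.~6.8]{SFFK}, both $c(X\otimes X')$ and $c(X*X')$ are $O(c(X)c(X'))$. In particular, translation changes complexity by a bounded factor. This proves (2). For (3), apply Lemma \ref{LEM_semi} to $([m]^*\cK)|_{\Lambda_j\times B}[-j]$.
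\end{proof}

\begin{proposition}\label{PROP_isog}
Let $\alpha\colon S\to S$ be an \'etale isogeny. Let $a_1\ge m^2$ and $a_2\ge m$ be integers such that $a_1L_A-\alpha^*L_A$ is nef and the matrix of $\alpha$ on $\Gm^t$ has entries of absolute value at most $a_2$. Put $\theta=\max(m^2/a_1,m/a_2)$. Every perverse sheaf $X$ satisfies
\[
\gamma_j(\alpha^*X)\ll\theta^ja_1^ga_2^t\,\|X\|_m.
\]
\end{proposition}
\begin{proof}
Let $E$ be the constant perverse sheaf on $\Lambda_j$. By Lemma \ref{LEM_gamma},
\[
\gamma_j(\alpha^*X)=|\eu(X\otimes\alpha_*E)|=m^{-b}|\eu([m]^*X\otimes[m]^*\alpha_*E)|\ll\|X\|_m\,\gamma([m]^*\alpha_*E).
\]
We have $m^b[m]^*\alpha_*E\equiv[m]^*[m]_*\alpha_*[m]^*E$, and the right side is a sum of $m^b$ translates of $\alpha_*[m]^*E$. Therefore
\[
\gamma_i([m]^*\alpha_*E)=|\eu(W)|,\qquad W=[m]^{-1}\Lambda_j\cap\alpha^{-1}\Lambda_i',
\]
where $\Lambda'_i$ is an independent generic section.

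The scheme $W$ is a complete intersection in $S$. It is cut out by $j$ sections of a line bundle $L_1$ on $\overline S$ and $i$ sections of a line bundle $L_2$. Up to translation, these bundles are $[m]^*L$ and $\alpha^*L_A\boxtimes\mathcal O(ta_2,\dots,ta_2)$. Apply Lemma \ref{LEM_semi} to the constant sheaf on the universal complete intersection, which is smooth. We get $|\eu(W)|\le|\eu(W')|$, where $W'$ is cut out by generic sections of the same bundles.

Both complete linear systems define unramified maps on $\overline S$. By Bertini's theorem the closure of $W'$ is smooth and transverse to the boundary. The logarithmic cotangent bundle of $\overline S$ is trivial, so
\[
\eu(W')=\int_{\overline S}\Big(\frac{L_1}{1+L_1}\Big)^j\Big(\frac{L_2}{1+L_2}\Big)^i.
\]
Put $L_0=L_A^{\otimes a_1}\boxtimes\mathcal O(ta_2,\dots,ta_2)$. The classes $L_1$, $L_2$, $\theta L_0-L_1$ and $L_0-L_2$ are nef, and $\theta\le1$. Hence $|\eu(W')|\ll\theta^jL_0^d\ll\theta^ja_1^ga_2^t$.
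\end{proof}

\begin{proposition}\label{PROP_norm}
Let $X,X'$ be perverse sheaves and $R$ a power of $\ell$. Then:
\begin{enumerate}
\item $\|X*X'\|_m\ll\|X\|_m\|X'\|_m$.
\item $\|[R]_*X\|_{Rm}=\|X\|_m$.
\item $\|X\|_{Rm}\le\dim X+O(R^{-1}\|X\|_m)$.
\item $c(X)\ll m^b\|X\|_m$.
\item $\dim\cH^{-i}(X)_x\ll m^{\eps i}\|X\|_m$ for all $x\in S(\Omega)$ and $i\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Base change gives
\[
[m]^*X*[m]^*X'=[m]^*(X*[m]_*[m]^*X')\equiv m^b[m]^*(X*X'),
\]
and we apply Lemma \ref{LEM_gamma}(2).

(2) The sheaf $[Rm]^*[R]_*X$ is a sum of $R^b$ translates of $[m]^*X$.

(3) Apply Proposition \ref{PROP_isog} to the sheaf $[m]^*X$ and to $\|\cdot\|_1$, with $\alpha=[R]$, $a_1=R^2$ and $a_2=R$. This gives $\gamma_j([Rm]^*X)\ll R^{b-j}\gamma([m]^*X)$.

(4) Apply Proposition \ref{PROP_isog} with $\alpha={\rm id}$, $a_1=m^2$ and $a_2=m$.

(5) We may assume $x=0$ and $i\le d$. Put $\cK=u_![m]^*X$. Its projectivized characteristic cycle is an effective cycle on $\PP\times\PP^\vee$. Intersect it with a generic linear subspace of dimension $i+1$ in $\PP^\vee$ and project to $\PP$. We obtain an effective $i$-cycle $\Pi$ on $\overline S$, the polar cycle. Its degree is a linear function of the characteristic class of $\cK$, so $\deg\Pi\ll c([m]^*X)\ll m^b\|X\|_m$ by \cite[\S\S4--5]{SFFK}.

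Sawin's stalk bound \cite[Thm.~1.4]{Saw} states that $\dim\cH^{-i}(\cK)_y$ is at most the multiplicity at $y$ of a generic polar cycle. We apply it at the $m^b$ points $y\in S[m]$, where the stalk is $\cH^{-i}(X)_0$. The map $[m]$ extends to a finite endomorphism of $\overline S$. The pullbacks of $i$ generic hyperplanes through $0$ contain $S[m]$ and meet $\Pi$ properly. Since $m^\eps L-[m]^*L$ is nef,
\[
m^b\dim\cH^{-i}(X)_0\le([m]^*L)^i\cdot\Pi\le m^{\eps i}\deg\Pi.\qedhere
\]
\end{proof}

\section{Flat sheaves}
\subsection{Existence} We construct sheaves whose convolution products have no cohomology outside perverse degree zero.

\begin{definition}
A perverse sheaf $F$ on $S$ is \emph{flat} if $H^i_c(S,F_\chi)=0$ for all $i\ne0$ and all $\chi$.
\end{definition}

\begin{lemma}\label{LEM_flat}
Let $F$ be flat. The functor $F*-$ is $t$-exact, and $F$ has no non-zero negligible quotient.
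\end{lemma}
\begin{proof}
The first claim follows from the K\"unneth formula and Lemma \ref{LEM_amp} with $\Delta=\emptyset$. Suppose $X$ is a negligible simple quotient and put $Z=Z_X$, so that $d_Z>0$. For generic $\chi\in Z$, the group $H^{d_Z}_c(S,F_\chi)$ surjects onto $H^{d_Z}_c(S,X_\chi)\ne0$ by Lemma \ref{LEM_amp}(1). This contradicts flatness.
\end{proof}

Flatness is thus preserved by sums, summands, convolution and $[m]_*$. Skyscrapers and hypergeometric sheaves are flat. The next construction is that of Beilinson's basic lemma \cite{Bei}.

\begin{lemma}\label{LEM_env}
Every perverse sheaf $X\neq0$ is a subquotient of a flat sheaf $X^\flat$ whose remaining constituents have supports of smaller dimension than that of $X$.
\end{lemma}
\begin{proof}
Let $j_1,j_2$ be the inclusions of the complements of two independent generic hyperplanes. Put $X^\flat=j_{1*}j_1^*j_{2!}j_2^*X$. No constituent of $X$ or of $j_{2!}j_2^*X$ is supported on the first hyperplane, and no constituent of $X$ on the second. Hence $X\twoheadleftarrow j_{2!}j_2^*X\hookrightarrow X^\flat$, and the remaining constituents lie on the hyperplanes. By \eqref{EQ_gen}, for every $\chi$ the perverse sheaf $u_!X^\flat_\chi$ equals $u_!X_\chi\otimes j_{1*}\Ql\otimes j_{2!}\Ql$. It is a $*$-extension from one affine space and a $!$-extension from another. Artin vanishing shows that its cohomology lies in degree zero.
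\end{proof}

\begin{proposition}\label{PROP_quot}
Every object of $\Pbar$ is a quotient, in $\Pbar$, of a flat sheaf.
\end{proposition}
\begin{proof}
We use Chevalley's exterior power trick. An object $X$ is a subobject of a quotient $E$ of $X^\flat$. Put $e=\dim(E/X)$. In $\Pbar$ we have surjections
\[
\textstyle\bigwedge^{e+1}X^\flat\to\bigwedge^{e+1}E\to X*\bigwedge^e(E/X).
\]
The source is a summand of a convolution power of $X^\flat$, so it is flat. By Proposition \ref{PROP_small}(2), the inverse of $\bigwedge^e(E/X)$ is represented by a flat sheaf. Convolve with this sheaf.
\end{proof}

\subsection{Adams operations} Let $F$ be flat of dimension $r\ge1$. The Schur functors $\bS_\lambda F$, formed with convolution, are flat. Their dimensions are $d_\lambda:=\dim\bS_\lambda(\mathbb C^r)$. If $\lambda$ has more than $r$ parts, then $\bS_\lambda F$ is negligible, hence zero by Lemma \ref{LEM_flat}. We obtain a ring homomorphism $f\mapsto f(F)$ from the symmetric polynomials in $x_1,\dots,x_r$ to the Grothendieck ring of $S$, sending $s_\lambda$ to $\bS_\lambda F$. Put $\psi^Rf=f(x_1^R,\dots,x_r^R)$.

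Choose a finite extension of $\mathbb Q_\ell$ over which $F$ is defined, and let $Q_0$ be the cardinality of its residue field. The next lemma is a fixed point argument of the type used by Deligne and Lusztig.

\begin{lemma}\label{LEM_adams}
If $R$ is a power of $Q_0$, then $(\psi^Rf)(F)\equiv[R]_*f(F)$.
\end{lemma}
\begin{proof}
By linearity we may take $f=s_\lambda$. Replacing $F$ by $\bS_\lambda F$, we may take $f=x_1+\dots+x_r$. Let $\sigma$ be an $R$-cycle. By the Frobenius character formula,
\[
(\psi^Rf)(F)=\sum_{\zeta^R=1}\zeta\cdot(F^{*R})_\zeta
\]
in the Grothendieck group tensored with $\Ql$, where the index denotes the $\zeta$-eigenspace of $\sigma$. The sheaf $F^{*R}$ is the direct image of $F^{\boxtimes R}$ under the sum map. We decompose the right side along the stratification of $S^R$ by the stabilizer in $\langle\sigma\rangle$.

Let $W$ be a stratum other than the diagonal. Then $W\to W/\langle\sigma\rangle$ is a torsor under a non-trivial cyclic $\ell$-group. For $\xi^\ell=1$, the eigenspaces for $\zeta$ and $\zeta\xi$ of the direct image on $W/\langle\sigma\rangle$ differ by a local system of rank one and order dividing $\ell$. They are therefore congruent. Since $\sum_{\xi^\ell=1}\xi=0$, the stratum contributes zero.

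On the diagonal the sum map is $[R]$, and we must show $\sum_\zeta\zeta\cdot(F^{\otimes R})_\zeta\equiv F$. Restrict to a stratum of $S$ on which $F$ has lisse cohomology. The left side is the virtual representation of the fundamental group with character $y\mapsto\Tr(y^R\mid F)$. If $y$ has pro-order prime to $\ell$, its eigenvalues on each cohomology sheaf are permuted by the $Q_0$-th power map. Both sides thus have the same Brauer character.
\end{proof}

\subsection{Complexity of Schur functors} Put $\nu=r(r-1)/2$. Weyl's dimension formula gives $d_\lambda\ll_r h^\nu$ for $|\lambda|\le h$. The rescaled complexity obeys the same bound.

\begin{proposition}\label{PROP_schur}
For every $h\ge1$ there is a power $m\ll_F h$ of $\ell$ such that $\|\bS_\lambda F\|_m\ll_F h^\nu$ for all $|\lambda|\le h$.
\end{proposition}
\begin{proof}
Put $\tau=(r-1,\dots,1,0)$, and let $\partial f$ be the antisymmetrization of a polynomial $f$ divided by the Vandermonde determinant. Then $\partial(x^l)$ is either zero or $\pm s_\lambda$, where $\lambda+\tau$ is a permutation of $l$. The monomials $x^e$ with $0\le e_i\le\tau_i$ form a basis of the polynomial ring over the symmetric polynomials. It has a dual basis $(b_e)$ of polynomials for the pairing $\partial(ff')$, see \cite[Ch.~V]{Mac}. Thus $x^{l''}=\sum_e\partial(x^{l''}b_e)x^e$. Apply $\psi^R$, multiply by $x^{l'}$ and apply $\partial$ to obtain
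\begin{equation}\label{EQ_digits}
\partial(x^{l'+Rl''})=\sum_e\partial(x^{l'+Re})\cdot\psi^R\partial(x^{l''}b_e).
\end{equation}

Let $Q$ be a power of $Q_0$, to be chosen below, and let $R$ run through the powers of $Q$. Let $I_R$ be the set of $\lambda$ such that all entries of $\lambda+\tau$ are $<rR$. For $\lambda\in I_{QR}$, write $\lambda+\tau=l'+Rl''$ with $0\le l'_i<R$. By \eqref{EQ_digits} and Lemma \ref{LEM_adams}, the sheaf $\bS_\lambda F$ is congruent to a sum of $O_r(1)$ terms
\[
\pm\,\bS_\mu F*[R]_*\bS_\kappa F,\qquad\mu\in I_R,\quad|\kappa|\ll_rQ.
\]
For fixed $Q$ only finitely many $\kappa$ occur. By Proposition \ref{PROP_norm}(3) there is a power $m_0$ of $\ell$ such that $\|\bS_\kappa F\|_{m_0Q}\le2d_\kappa\ll_rQ^\nu$ for all of them. Put
\[
v(R)=R^{-\nu}\max_{\mu\in I_R}\|\bS_\mu F\|_{m_0R}.
\]
Parts (1)--(3) of Proposition \ref{PROP_norm} give
\[
\|\bS_\mu F*[R]_*\bS_\kappa F\|_{m_0QR}\ll\|\bS_\mu F\|_{m_0QR}\,\|\bS_\kappa F\|_{m_0Q}\ll R^\nu\big(1+v(R)/Q\big)Q^\nu.
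\]
Hence $v(QR)\le C_1(1+v(R)/Q)$, where $C_1$ depends only on $r$ and $S$. We choose $Q\ge2C_1$, and then $v$ is bounded. Finally take the least $R$ with $rR\ge h+r$ and put $m=m_0R$.
\end{proof}

\section{Growth in Tannakian categories}
We now pass from the Schur functors of a flat sheaf to their individual constituents.

\subsection{Positive sheaves} We first need a lower bound for the complexity of a convolution product.

\begin{definition}
A smooth connected affine variety $Y$ is \emph{good} if every perverse sheaf $P$ on $Y$ satisfies
\[
\eu(P)\ge\rk(P)\cdot\eu(\Ql[\dim Y])\ge0.
\]
A perverse sheaf on $S$ is \emph{positive} if it is congruent to a finite sum of complexes $f_!\Ql[\dim Y]$, with $Y$ good and $f\colon Y\to S$ a morphism.
\end{definition}
Skyscrapers are positive, and positivity is preserved by sums and by $[m]_*$.

\begin{proposition}\label{PROP_mono}
If $X$ is perverse and $F$ is positive, then $\|X*F\|_m\ge\dim F\cdot\|X\|_m$.
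\end{proposition}
\begin{proof}
By additivity we may replace $F$ by $f_!\Ql[\dim Y]$ and $\dim F$ by $|\eu(Y)|$. The map $\phi\colon S\times Y\to S$, $(z,y)\mapsto mz-f(y)$, is smooth. Hence $\cK=(\phi^*X)|_{\Lambda_j\times Y}[\dim Y-j]$ is perverse, and $\eu(\cK)=\gamma_j([m]^*(X*F))$. For a generic $\chi$ of $\ell$-power order, $P=\pr_{Y!}\cK_\chi$ is perverse with $\eu(P)=\eu(\cK)$. The restriction of $\phi^*X$ to $S\times y$ is a translate of $[m]^*X$, so $\rk P=\gamma_j([m]^*X)$. Now use that $Y$ is good, and sum over $j$.
\end{proof}

\begin{lemma}\label{LEM_pos}
For every perverse sheaf $X$ there is a flat sheaf $F'$ such that $X\oplus F'$ is positive.
\end{lemma}
\begin{proof}
We use induction on the dimension of the support, the punctual case being clear. A simple constituent of $X$ is the intermediate extension of a local system $\cL$ on a smooth locally closed $Y_0\subseteq S$. By Lemma \ref{LEM_good}, there is an \'etale map from a good variety $Y$ to a cover of $Y_0$ trivializing $\cL$ modulo $\ell$. The resulting map $f\colon Y\to S$ is affine and quasi-finite. So $f_!(\cL|_Y)[\dim Y]$ is perverse and positive, and it contains the given constituent.

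Hence there is a perverse sheaf $X'$, supported on the support of $X$, such that $X\oplus X'$ is positive. Let $X''$ be the sum of the remaining constituents of $X'^\flat$ from Lemma \ref{LEM_env}. By induction $X''\oplus F''$ is positive for some flat $F''$. Take $F'=X'^\flat\oplus F''$.
\end{proof}

\subsection{Symmetric algebras} Let $F$ be flat of dimension $r$ and put $E=\Ql^{\,r}$. By Cauchy's formula,
\[
\cA_j:=\Sym^j(F\otimes E)=\bigoplus_{|\lambda|=j}(\bS_\lambda F)^{\oplus d_\lambda}.
\]

\begin{lemma}\label{LEM_folner}
Let $X$ be a quotient of the perverse sheaf $F^{*h}$. Then $X*\cA_j$ is a quotient of $\cA_{j+h}^{\oplus\dim X}$.
\end{lemma}
\begin{proof}
Every $z\in(E^\vee)^{\otimes h}$ defines a map
\[
\cA_{j+h}\longrightarrow(F\otimes E)^{*h}*\cA_j\xrightarrow{\ z\ }F^{*h}*\cA_j\longrightarrow X*\cA_j,
\]
where the first arrow is the inclusion of symmetric tensors. Choose a fiber functor on $\langle F\rangle$. Let $V$ be the image of $F$, and $\pi\colon V^{\otimes h}\to V'$ the image of $F^{*h}\to X$. The dual of the image of $\bigoplus_j\cA_j$ is the ring $\mathcal O$ of polynomial functions on ${\rm Hom}(E^\vee,V)$. The dual of the above map sends $\xi\otimes\varphi\in V'^\vee\otimes\mathcal O$ to the function $y\mapsto\xi(\pi(y^{\otimes h}z))\,\varphi(y)$.

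Put $w=\dim X$. Fix an isomorphism $y_0\colon E^\vee\to V$ and choose $z_1,\dots,z_w$ such that the $\pi(y_0^{\otimes h}z_i)$ form a basis of $V'$. The resulting map $V'^\vee\otimes\mathcal O\to\mathcal O^w$ is a square matrix over a domain which is invertible at $y_0$. It is therefore injective. Hence $\cA_{j+h}^{\oplus w}\to X*\cA_j$ has negligible cokernel. By exactness of $-*\cA_j$, the cokernel is a quotient of the flat sheaf $F^{*h}*\cA_j$. It vanishes by Lemma \ref{LEM_flat}.
\end{proof}

\subsection{The growth theorem} By parts (4) and (5) of Proposition \ref{PROP_norm}, the following theorem implies Theorem C.

\begin{theorem}\label{THM_growth}
Let $M$ be a perverse sheaf on $S$. For every $h\ge1$ there is a power $m\ll_M h$ of $\ell$ such that
\[
\|N\|_m\ll_M\dim N
\]
for all non-negligible simple constituents $N$ of $\pH^0(M^{*h})$.
\end{theorem}
\begin{proof}
By Proposition \ref{PROP_quot} and Lemma \ref{LEM_pos}, the semisimplification of $M$ is a quotient in $\Pbar$ of a flat and positive sheaf $F\ne0$. Put $r=\dim F$. All implied constants may depend on $F$. Tensor powers of semisimple objects of $\Pbar$ are semisimple, so $N$ is a quotient of $F^{*h}$ in $\Pbar$. Thus there is a quotient $X$ of the perverse sheaf $F^{*h}$ which has $N$ as a constituent and satisfies $\dim X=\dim N$. It suffices to bound $\|X\|_m$.

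We construct a symmetric polynomial concentrated near the identity of the unitary group ${\rm U}(r)$. Put $Q=Q_0$ and choose $s\ge0$ with $h\le Q^s<Qh$. For an integer $c\geq1$, let
\[
P=\prod_{i=0}^s\big(1+x_1^{Q^i}+\dots+x_r^{Q^i}\big)^{c(s+1-i)}.
\]
Let $\theta(y)\in[0,\pi]$ be the largest absolute value of an eigenangle of $y\in{\rm U}(r)$. If $\pi Q^{-i-1}<\theta(y)\le\pi Q^{-i}$, then $|1+\Tr y^{Q^i}|\le\beta(r+1)$, where
\[
\beta=\frac{r-1+2\cos(\pi/2Q)}{r+1}<1.
\]
For $i\le s$ this gives $|P(y)|\le\beta^{c(s+1-i)}P(1)$. The set where $\theta\le\pi Q^{-i}$ has Haar measure $O(Q^{-ir^2})$. We fix $c$ with $\beta^c\le Q^{-r^2-1}$ and sum over $i$ to obtain
\[
\int_{{\rm U}(r)}|P|\ll h^{-r^2}P(1),\qquad R:=\deg P\ll h.
\]
Write $P=\sum_{|\lambda|\le R}a_\lambda s_\lambda$. Since $|s_\lambda|\le d_\lambda$ on ${\rm U}(r)$, orthogonality of characters gives $|a_\lambda|\ll h^{-r^2}P(1)d_\lambda$.

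By Lemma \ref{LEM_adams}, the class $P(F)$ is congruent to a convolution of sheaves $\delta_0\oplus[Q^i]_*F$. These are flat and positive. Applying Proposition \ref{PROP_mono} to one factor at a time, we find
\[
P(1)\|X\|_m\le\|X*P(F)\|_m=\sum_{|\lambda|\le R}a_\lambda\|X*\bS_\lambda F\|_m.
\]
Each $X*\bS_\lambda F$ is perverse, so $\|X*\bS_\lambda F\|_m\ge0$. Lemma \ref{LEM_folner} now gives
\[
\|X\|_m\ll h^{-r^2}\sum_{j\le R}\|X*\cA_j\|_m\le h^{-r^2}\dim X\sum_{|\lambda|\le R+h}d_\lambda\|\bS_\lambda F\|_m.
\]
Choose $m$ by Proposition \ref{PROP_schur}, applied to $R+h$. The last sum has $O(h^r)$ terms of size $O(h^{2\nu})$, and $r+2\nu=r^2$.
\end{proof}

\section{Equidistribution}
We return to groups over $k$. From now on $S=A\times T$ with $T$ a torus, not necessarily split, and $U$ is a unipotent group of dimension $d_u$.

We use the following results of \cite{Zur}. A pure perverse sheaf $M$ on $G$ without negligible constituents is unramified outside some proper thin set $\Delta$. For any such $\Delta$, all objects $N$ of $\langle M_{\kb}\rangle$ are unramified outside $\Delta$. In particular, $H^*_c(G,N_\chi)$ lies in degree zero and has dimension $\dim N$ for $\chi\notin\Delta$, and these groups form a local system as the unipotent component of $\chi$ varies. The tensor product of $\langle M_{\kb}\rangle$ agrees with $*$ up to constituents whose twisted cohomology vanishes outside $\Delta$. Proper thin sets are preserved by isogenies and contain a proportion $O(1/q)$ of $\widehat G(k_n)$. On $S\times U$, every proper thin set is contained in one of the form
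\begin{equation}\label{EQ_thin}
\big(\Delta_S\times\widehat U\big)\cup\big(\widehat S\times(\widehat U-V)\big),
\end{equation}
with $\Delta_S$ proper and thin and $V\subseteq\widehat U$ dense and open.

\subsection{Semiabelian varieties} The next lemma bounds the main term and the ramified characters at once.

\begin{lemma}\label{LEM_weyl}
Fix a proper thin set $\Delta_S$. Let $X$ be a perverse sheaf of weights $\le0$ on $S_{k_n}$ and suppose $m^\eps\le\sqrt q$. Then
\[
\frac1{|S(k_n)|}\bigg|\sum_{\chi\in\widehat S(k_n)-\Delta_S}\widehat t_X(\chi)\bigg|\le\dim\cH^0(X)_0+O\big(m^\eps q^{-1/2}\|X\|_m\big).
\]
\end{lemma}
\begin{proof}
The average over all characters is $t_X(0)$. The stalk $\cH^{-i}(X)_0$ has weights $\le-i$, so $t_X(0)$ satisfies the stated bound by Proposition \ref{PROP_norm}(5).

Let $\alpha={\rm Fr}_{k_n}-1$ be the Lang isogeny, and take $L_A$ defined over $k$. Then $4qL_A-\alpha^*L_A$ is nef by the parallelogram law. The matrix of $\alpha$ on $T_{\kb}$ is $q\sigma-1$ with $\sigma$ in a fixed finite group. Apply Proposition \ref{PROP_isog} with $a_1,a_2\asymp q$, except that we take $a_1$ arbitrarily large if $A=0$. Together with Lemma \ref{LEM_gamma}(1), this gives
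\[
\sum_{\chi\in\widehat S(k_n)}\dim H^i_c(S,X_\chi)=\dim H^i_c(S,\alpha^*X)\ll q^d(m^\eps/q)^{|i|}\|X\|_m.
\]
The Riemann hypothesis and the equality $\eu(X_\chi)=\dim X$ give
\[
|\widehat t_X(\chi)|\le\dim X+2\sum_{i\ne0}q^{|i|/2}\dim H^i_c(S,X_\chi).
\]
Summing over the $O(q^{d-1})$ characters in $\Delta_S$ yields $O(q^{d-1/2}m^\eps\|X\|_m)$.
\end{proof}

\subsection{Variation in the unipotent direction}\label{SEC_var} Let $M$ be a perverse sheaf on $S\times U$, pure of weight zero, without negligible constituents and unramified outside \eqref{EQ_thin}. Let $\bG$ be its geometric Tannakian group. We study how the group of the fibers of its Fourier transform varies; compare \cite{CL} for abelian schemes in characteristic zero. We shrink $V$ several times, always in a way that depends only on $M$.

For $N\in\langle M_{\kb}\rangle$, the Fourier transform $\FT(N)$ is a semisimple perverse sheaf on $S\times\widehat U$. For $\psi\in V(\Omega)$ we now write $N_\psi:=\FT(N)_\psi$, in the notation of Lemma \ref{LEM_semi}. This is the zeroth perverse cohomology sheaf of $\pr_{S!}(N\otimes\cL_\psi)$. By Lemma \ref{LEM_amp}, the other perverse cohomology sheaves have no twisted cohomology outside $\Delta_S$. Hence
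\begin{equation}\label{EQ_slice}
H^*_c(S,(N_\psi)_\chi)=H^*_c(S\times U,N_{(\chi,\psi)})\qquad(\chi\notin\Delta_S),
\end{equation}
and $N\mapsto N_\psi$ is a tensor functor to $\Pbar$. It identifies the Tannakian group of $M_\psi$ with a closed subgroup $\bH_\psi\subseteq\bG$, up to conjugation. Shrink $V$ so that $M_\psi$ is pure for all $\psi\in V(\kb)$. These groups $\bH_\psi$ are then reductive. The multiplicity $\mu(N,\psi)$ of $\delta_0$ in $N_\psi$ is the dimension of the $\bH_\psi$-invariants in the representation attached to $N$.

Let $\eta$ be a generic point of $V$ and put $\bH=\bH_\eta$. If $N$ is simple, then $N_\eta$ is semisimple and its constituents are Galois conjugate. In particular they are all non-negligible, and $\bH$ is reductive. If one constituent is $\delta_a$ with $a\in S(\kb)$, then $N$ is supported on $a\times U$.

It follows that $\bH$ has the same invariants, in every representation of $\bG$, as the common kernel of the objects supported on $0\times U$. Since $\bG/\bH$ is affine, $\bH$ equals this kernel. So $\bH$ is normal in $\bG$ and contains every $\bH_\psi$.

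\begin{proposition}\label{PROP_jump}
After shrinking $V$, the following holds. If $N$ is a non-negligible simple constituent of $\pH^0(M_{\kb}^{*h})$ which is not supported on $0\times U$, then
\[
\sum_{\psi\in V(k_n)}\mu(N,\psi)\ll_M h^\eps q^{d_u-1}\dim N.
\]
\end{proposition}
\begin{proof}
For one fixed object $N'$, the sheaf $N'_\psi$ is pure for all $\psi$ in a dense open set. There $\mu(N',\psi)=\dim\cH^0(N'_\psi)_0$. By constructibility it equals $\mu(N',\eta)$ on a smaller dense open set. Apply this to the representation given by Lemma \ref{LEM_group}. We may thus assume that every $\bH_\psi$ contains the derived group $\bD$ of $\bH^0$. As $\bD$ is normal in $\bG$, we have $\mu(N,\psi)=0$ unless $\bD$ acts trivially on $N$.

Suppose that it acts trivially. Fix a basis $\xi_1,\dots,\xi_s$ of the character group of $\bH^0$. The restriction of $N$ to $\bH^0$ is a sum of characters $\xi^\kappa$ with $\kappa\in\mathbb Z^s$. They form one orbit under $\bG/\bG^0$, so their number is bounded. Comparing weights on a maximal torus of $\bH^0$ gives $|\kappa|\ll h$.

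By Proposition \ref{PROP_small}(1), the representations of $\bH/\bH^0$ are sums of skyscrapers at points killed by a fixed integer $w\ge1$. The tensor functor $[w]_*$ on $\langle M_\eta\rangle$ makes them trivial, so it factors through restriction to $\bH^0$. By Proposition \ref{PROP_small}(2), it sends $\xi_i$ to an object $\delta_{a_i}*H_i$. Here $H_i$ is defined over $\kb$, and hence $a_i$ is algebraic over $\kb(\eta)$. Put $a^\kappa=\sum\kappa_ia_i$, and let $H^\kappa$ be the simple sheaf representing the convolution of the $H_i^{*\kappa_i}$. Then $[w]_*N_\eta$ is a direct sum of the sheaves $\delta_{a^\kappa}*H^\kappa$.

If one of these is $\delta_0$, then $N_\eta$ contains $\delta_a$ for a torsion point $a$. So $N$ is supported on $a\times U$ with $a\ne0$, and $\mu(N,\psi)=0$ for all $\psi$. We may thus assume that none of them is $\delta_0$.

After shrinking $V$, the $a_i$ define morphisms $V'\to S$. Here $V'$ is smooth and connected, and $V'\to V_{\kb}$ is a composite of a finite \'etale and a finite radicial cover. The pullback of $[w]_*\FT(N)$ to $S\times V'$ is semisimple. The generic fiber of each simple summand contains some $\delta_{a^\kappa}*H^\kappa$. That summand is therefore the translate by $a^\kappa$ of an external product of $H^\kappa$ with a perverse sheaf on $V'$.

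Consequently, $\mu(N,\psi)\ne0$ forces $H^\kappa=\delta_{-z}$ and $a^\kappa(\psi')=z$ for one of the $\kappa$, some $z\in S(\kb)$ and some $\psi'\in V'$ above $\psi$. The point $z$ is determined by $\kappa$, and by our assumption $a^\kappa$ is not the constant map $z$.

Fix a normal projective compactification of $V'$. The degree of the pullback of $L_A$ under the abelian component of $a^\kappa$ is a quadratic form in $\kappa$, by the theorem of the cube. The polar divisor of each toric coordinate of $a^\kappa$ has degree $O(|\kappa|)$. So the locus $a^\kappa=z$ lies in a divisor of degree $O(h^\eps)$. Its image in $V$ has $O(h^\eps q^{d_u-1})$ points over $k_n$. Since $\mu(N,\psi)\le\dim N$, the proposition follows.
\end{proof}

\begin{proposition}\label{PROP_prod}
Let $N$ be a perverse sheaf on $S\times U$, pure of weight zero. Suppose every simple constituent of $N_{\kb}$ is a non-negligible constituent of $\pH^0(M_{\kb}^{*h})$ different from $\delta_0$. Then
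\[
\frac1{|(S\times U)(k_n)|}\sum_{\psi\in V(k_n)}\ \sum_{\chi\in\widehat S(k_n)-\Delta_S}\widehat t_N(\chi,\psi)\ll_M\frac{h^\eps\dim N}{\sqrt q}.
\]
\end{proposition}
\begin{proof}
Each term has absolute value at most $\dim N$, so we are free to shrink $V$. The largest subobject of $N$ supported on $0\times U$ is defined over $k$. We may therefore treat two cases separately.

Suppose no geometric constituent of $N$ is supported on $0\times U$. Theorem \ref{THM_growth}, applied to $M_\eta$, and Lemma \ref{LEM_gamma}(3) give an $m\ll h$ with
\[
\|N_\psi\|_m\le\|N_\eta\|_m\ll\dim N
\]
for all $\psi\in V(k_n)$. If $m^\eps>\sqrt q$, the proposition is trivial. Otherwise apply Lemma \ref{LEM_weyl} to each $N_\psi$, which has weights $\le0$. We have $\dim\cH^0(N_\psi)_0\le\mu(N,\psi)$, so the bound follows from \eqref{EQ_slice} and Proposition \ref{PROP_jump}.

Suppose $N$ is supported on $0\times U$. We follow \cite[Thm.~9.2.6]{KS}. The function $\widehat t_N(\chi,\psi)$ is the trace function at $\psi$ of a local system $\cF$ on $V$ of rank $\dim N$ and weight zero. It has no geometric coinvariants, because $N_{\kb}$ does not contain $\delta_0$. Geometrically, $\cF$ lies in the Tannakian category generated by the local system $\cF_0$ attached to a faithful representation of $\bG/\bH$. Fix a finite \'etale cover $V''\to V_{\kb}$ trivializing $\cF_0$ modulo $\ell$. The monodromy of $\cF$ on $V''$ is pro-$\ell$, so its reduction is an iterated extension of constant sheaves. Thus
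\[
\dim H^*_c(V_{\kb},\cF)\le\dim N\cdot\dim H^*_c(V'',\mathbb F_\ell),
\]
and the Riemann hypothesis gives the bound $O(\dim N/\sqrt q)$.
\end{proof}

\subsection{Proof of Theorem A} Let $N$ be the sheaf attached to $\rho$ and put $h=h(\rho)$. Then $N$ is pure of weight zero and $\Tr\rho(\Theta_\chi)=\widehat t_N(\chi)$ on $\sX(k_n)$. As $\bG^{\rm geo}$ is normal, it has no invariants in $\rho$. So $N_{\kb}$ does not contain $\delta_0$.

Since $k$ is finite, there is an isogeny $\pi\colon G'=A\times T\times U\to G$ (see the proof of the structure theorem in the appendix of \cite{Zur}). Put $M_1=M\oplus M^\vee\oplus\delta_0$, $M'=\pi^*M_1$ and $N'=\pi^*N$. The identity $\pi^*X*\pi^*X'=\pi^*(X*\pi_*\pi^*X')$ shows that $\pi^*(M_1^{*h})$ is a summand of $M'^{*h}$. Geometrically, $\pi_*N'$ is a sum of $O(1)$ character twists of $N$. Hence $\dim N'\ll\dim\rho$, and $N'_{\kb}$ contains neither $\delta_0$ nor a negligible constituent. For the same reason $M'$ has no negligible constituent.

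Choose a set $\Delta'$ of the form \eqref{EQ_thin} outside which $M'$ is unramified and which contains $\pi^*(\widehat G-\sX)$. Fourier inversion on $G(k_n)$ gives
\[
\frac1{|G(k_n)|}\sum_{\pi^*\chi\notin\Delta'}\widehat t_N(\chi)=\frac1{|G'(k_n)|}\sum_{\chi'\notin\Delta'}\widehat t_{N'}(\chi').
\]
The right side is $O(h^\eps\dim\rho/\sqrt q)$ by Proposition \ref{PROP_prod}. The characters of $\sX(k_n)$ omitted on the left form a proportion $O(1/q)$, and each contributes at most $\dim\rho$. \qed

\subsection{Proof of Theorem B} An irreducible representation which is trivial on $\bG^{\rm geo}$ corresponds to an arithmetically simple sheaf supported at $0$. It is one-dimensional, and its value at $\Theta_\chi$ depends only on $n$. So the $\Theta_\chi$ lie in one coset $K_n$.

Let $\mathcal E(f)$ be the difference to be estimated. Then $\mathcal E(\Tr\rho)=0$ for the representations just considered, and $\mathcal E(\Tr\rho)=W_n(\rho)$ for all other irreducible $\rho$.

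Assume $\|f\|_{(s)}=1$ and extend $f$ to a cube in the real vector space $\End(V_M)$. By Jackson's theorem there are polynomials $f_i$ of degree $\le2^i$ with $|f-f_i|\ll2^{-is}$ on $K$. Averaging over conjugation, we may assume that $f_i$ is a combination of characters of height $\le2^i$. Put $f_{-1}=0$. Then $f_i-f_{i-1}$ has $L^2$-norm $O(2^{-is})$.

The matrix coefficients of height $\le R$ span the polynomial functions of degree $\le R$ on $K$. Therefore $\sum_{h(\rho)\le R}(\dim\rho)^2\ll R^{\dim K}$. Theorem A and the Cauchy--Schwarz inequality give
\[
|\mathcal E(f)|\ll2^{-Is}+q^{-1/2}\sum_{i=0}^I2^{i(D/2-s)}
\]
for all $I\ge0$. Let $I\to\infty$ if $2s>D$, and take $2^I\asymp q^{1/D}$ otherwise. \qed

\subsection{Optimality}\label{SEC_opt} Direct image under a closed immersion of groups does not change the distribution of the Frobenius classes. So the following examples transfer to all larger groups.

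\begin{example}
Let $G=\Gm$ and $M=\cL_\psi[1](1/2)$. The classes $\Theta_\chi$ are normalized Gauss sums and $K={\rm U}(1)$. The character $\rho(z)=z^h$ corresponds to the Kloosterman sheaf of rank $h$. Up to $O(1/q)$, the Weyl sum is its trace at the identity. This is, up to sign, a sum of $n$-th powers of $h$ numbers of absolute value $|k|^{-1/2}$. Thus
\[
\limsup_{n\to\infty}\sqrt q\,|W_n(\rho)|=h=h(\rho)\dim\rho.
\]
\end{example}

\begin{example}
Let $G$ be an elliptic curve. After extending $k$, choose a Kummer sheaf ramified at exactly two points. Let $M$ be the associated perverse sheaf of weight zero, so that $\rk M=1$ and $\dim M=2$. The group $\bG^{\rm geo}$ contains ${\rm SL}_2$. Otherwise its identity component would be a torus, and some $[w]_*M$ would be punctual by Proposition \ref{PROP_small}, as in the proof of Proposition \ref{PROP_jump}.

The sheaf $M$ is flat and pure, so $N_h=\Sym^hM$ has no negligible constituents. It corresponds to an irreducible $\rho$ of dimension $h+1$ and height at most $h$. The Grothendieck--Ogg--Shafarevich formula gives
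\[
\rk(X*X')=\rk X\dim X'+\dim X\rk X'.
\]
Geometrically, $M*N_h$ is the sum of $N_{h+1}$ and a translate of $N_{h-1}$. By induction $\rk N_h=\binom{h+2}3$.

The drop of $N_h$ at $0$ is at most $\dim N_h=h+1$. So its local monodromy at $0$ has at least $\rk N_h-2(h+1)$ unipotent Jordan blocks of size one. Each gives an eigenvalue of weight $-1$ on $\cH^{-1}(N_h)_0$, and the other eigenvalues have smaller weight. Therefore
\[
\limsup_{n\to\infty}\sqrt q\,|W_n(\rho)|\ge\binom{h+2}3-2(h+1)\sim\frac{h^2\dim\rho}6.
\]
\end{example}

\section{Appendix}
\subsection{Good varieties} The construction follows that of Artin neighborhoods.

\begin{lemma}\label{LEM_good}
Every non-empty smooth variety $Y$ over $\Omega$ receives an \'etale morphism from a good variety.
\end{lemma}
\begin{proof}
We use induction on the dimension, a point being good. Choose a separating transcendence basis on a component of $Y$ and omit one element. The function field is regular over the relative algebraic closure of the field generated by the remaining elements. After shrinking $Y$, we thus obtain a smooth morphism $f\colon Y\to Y'$ of smooth affine varieties whose fibers are connected curves of Euler characteristic $-e\le0$, and such that the sheaves $R^if_!\mathbb F_\ell$ are lisse. After an \'etale base change we may assume that these sheaves are constant and that $Y'$ is good. Then $f_!\Ql[1]\equiv e\,\Ql$, so $\eu(Y)=-e\cdot\eu(Y')$.

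Let $P$ be a simple perverse sheaf on $Y$. The complex $f_!P$ lies in perverse degrees $0$ and $1$. If $\pH^1(f_!P)\ne0$, then $P=f^*P'[1]$ by \cite[4.2.6]{BBD}, and $f_!P\equiv eP'$. Otherwise $f_!P$ is perverse, and $\rk f_!P\ge e\rk P$ by the Grothendieck--Ogg--Shafarevich formula on the generic fiber. In both cases $\eu(P)\ge e\rk(P)\,|\eu(Y')|$. So $Y$ is good.
\end{proof}

\subsection{Reductive subgroups} We used the following fact, which is in the spirit of Larsen's alternative.

\begin{lemma}\label{LEM_group}
Let $\bH$ be a closed normal subgroup of a reductive group $\bG$ over $\Ql$, and let $\bD$ be the derived group of $\bH^0$. There is a representation $W$ of $\bG$ such that every reductive subgroup $\bH'\subseteq\bH$ with $W^{\bH'}=W^{\bH}$ contains $\bD$.
\end{lemma}
\begin{proof}
Let $\mathfrak d$ be the Lie algebra of $\bD$. By Jordan's theorem there is a bound $J$ for the dimensions of the irreducible representations of finite subgroups of ${\rm GL}(\mathfrak d)$. Choose $s$ so that the $s$-th tensor power of each simple ideal of $\mathfrak d$ contains an irreducible $\bD$-module of dimension $>J$. Put $W=\End(\mathfrak d\oplus\mathfrak d^{\otimes s})$.

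If $W^{\bH'}=W^\bH$, then every $\bH'$-stable subspace of $\mathfrak d\oplus\mathfrak d^{\otimes s}$ is $\bH$-stable. In particular, the projection of ${\rm Lie}\,\bH'$ to $\mathfrak d$ is an $\bH$-stable ideal. The group $\bH'$ acts on the complementary ideal $\mathfrak d'$ through a finite quotient. So $\mathfrak d'^{\otimes s}$ is a sum of $\bH$-stable subspaces of dimension $\le J$, which forces $\mathfrak d'=0$. The derived algebra of ${\rm Lie}\,\bH'$ is therefore $\mathfrak d$.
\end{proof}

\end{document}
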